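\documentclass[11pt]{amsart}

\usepackage{amsthm,amsmath,amssymb,hyperref}

\title{Generalizing the Prime Power Decomposition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{notation}[theorem]{Notation}

\numberwithin{equation}{section}

\DeclareMathOperator{\Ass}{Ass}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\length}{length}
\DeclareMathOperator{\gr}{gr}

\newcommand{\p}{\mathfrak{p}}
\newcommand{\q}{\mathfrak{q}}
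\newcommand{\m}{\mathfrak{m}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\sat}{\mathrm{sat}}

\begin{document}

\begin{abstract}
A product of monomial primes is an intersection of powers of their sums. We determine exactly which sum-closed families of local complete intersections in a Cohen-Macaulay ring satisfy the same formula, and for families of primes we make the decomposition irredundant. For ideals in a regular ring whose sums have hypersurface singularities, we give a decomposition into weighted powers of primes that allows arbitrary tangency.
\end{abstract}

\maketitle

\section{Introduction}

A product of ideals is easy to generate and hard to decompose. Even when the factors are prime, embedded components appear, and there is usually no way to predict them. Monomial primes are an exception. If $\Lambda$ is the set of monomial primes of a polynomial ring, then Francisco, Mermin, and Schweig \cite[Theorem 3.1]{FMS} show that
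\begin{equation}\label{formula}
\prod_{Q\in\Lambda}Q^{e_Q}=\bigcap_{Q\in\Lambda}Q^{a_Q},\qquad\text{where } a_Q=\sum_{Q'\subseteq Q}e_{Q'},
\end{equation}
for all exponents $e_Q\ge0$. They go on to write every intersection of powers of monomial primes as a colon of two products \cite[Theorem 3.8]{FMS}.

For primes generated by arbitrary linear forms, \eqref{formula} is due to Conca and Herzog \cite[Lemma 3.2]{CH}. The redundant terms were identified by Herzog, Rauf, and Vladoiu \cite{HRV} for monomial primes, and by Conca and Tsakiris \cite{CT} for linear primes. Related decompositions are known for polymatroidal ideals \cite{HV} and for products of Borel-fixed ideals of maximal minors \cite{BC}.

In this paper, we drop both linearity and the grading. Let $\Lambda$ be a finite family of local complete intersection ideals in a Cohen-Macaulay ring, closed under sums. The members need not be prime or radical. Our main result is that \emph{\eqref{formula} holds for all exponents if and only if
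\begin{equation}\label{star}
\sum_{j=1}^{k}\Big(\mu\big((Q_j/Q_{j-1})_{\p}\big)-1\Big)\le\hgt\p-2\tag{$*$}
\end{equation}
for every chain $Q_1\subsetneq\dots\subsetneq Q_k$ in $\Lambda$ with $k\ge2$ and every prime $\p\supseteq Q_k$.} Here $Q_0=0$, and $\mu$ is the minimal number of generators. In particular, the formula holds for the whole family as soon as it holds along each chain.

Two special cases are instructive. If the ring and all the quotients by members of $\Lambda$ are regular, the left side of \eqref{star} is $\hgt (Q_k)_{\p}-k$, and the condition is automatic. This covers monomial primes, linear primes, and smooth subvarieties whose scheme-theoretic intersections are all smooth. If $\Lambda$ consists of two nested ideals, then \eqref{star} is the condition $G_\infty$ of Artin and Nagata \cite{AN} for $Q_2/Q_1$, and the theorem is close to the criterion of Valabrega and Valla \cite{VV}. We do not treat families whose sums fail to be local complete intersections.

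After fixing notation in Section~\ref{s.prelim}, we prove the characterization (Theorem~\ref{main}) in Section~\ref{s.main}, and we extend the colon theorem of \cite{FMS} with it. The proof runs the hyperplane section argument of \cite{CH} on a blowup. In Section~\ref{s.ass}, we adapt the filtration and resolution of \cite{CT} to nonlinear ideals and decide which primes are associated. Section~\ref{s.weighted} deals with tangencies, which can make \eqref{star} fail. If the members of $\Lambda$ have hypersurface singularities in a regular ring, every product is still an explicit intersection of \emph{weighted} powers of its associated primes (Theorem~\ref{weighted}). Proposition~\ref{converse} shows in what sense this hypothesis is necessary.

\section{Preliminary results}\label{s.prelim}

All rings are Noetherian, $S$ is a Cohen-Macaulay ring, and $\kappa(\p)$ is the residue field of a prime $\p$. A proper ideal $Q$ is a \emph{local complete intersection} if $Q_\p$ is generated by a nonempty regular sequence for each prime $\p\supseteq Q$. In this case $Q/Q^2$ is locally free over $S/Q$, and the powers of $Q$ have no embedded primes.

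\begin{definition}
An \emph{arrangement} is a finite set $\Lambda$ of local complete intersection ideals of $S$ such that the sum of two members is either a member or $S$. For members $Q'\subseteq Q$ and a prime $\p\supseteq Q$, the \emph{defect} $\delta_\p(Q',Q)$ is the dimension of the kernel of $Q'\otimes\kappa(\p)\to Q\otimes\kappa(\p)$.
\end{definition}

Looking at the cokernel, we find that $\mu((Q/Q')_\p)=\hgt Q_\p-\hgt Q'_\p+\delta_\p(Q',Q)$. Thus \eqref{star} can be rewritten as
\begin{equation}\label{defects}
\sum_{j=1}^{k-1}\delta_\p(Q_j,Q_{j+1})\le\dim (S/Q_k)_\p+k-2 .
\end{equation}
We say that $\Lambda$ \emph{satisfies} \eqref{star} if this holds for all strict chains with $k\ge2$ and all primes $\p\supseteq Q_k$.

\begin{lemma}\label{generic}
Let $Q'\subseteq Q$ be members of an arrangement $\Lambda$, and let $\p$ be a minimal prime of $Q$. If $\Lambda$ satisfies \eqref{star}, or if $Q'\cap Q^2=Q'Q$, then $\delta_\p(Q',Q)=0$.
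\end{lemma}

\begin{proof}
The first case is \eqref{defects} with $k=2$. In the second, $(Q'/Q'Q)_\p\to(Q/Q^2)_\p$ is an injective map of free modules over an Artinian local ring. Multiplying by a socle element shows that it remains injective modulo the maximal ideal.
\end{proof}

\begin{notation}\label{local}
We list the factors of a product with repetition as $I_1,\dots,I_d\in\Lambda$. Put $J=I_1\cdots I_d$, and put $I_A=\sum_{i\in A}I_i$ for $A\subseteq[d]$. For $Q\in\Lambda$ and $A=\{i:I_i\subseteq Q\}$, we have $a_Q=|A|$ and $I_A\subseteq Q$. It follows that the right side of \eqref{formula} is $\bigcap_{A\ne\emptyset}I_A^{|A|}$.

In the \emph{local setting}, the ring is a Cohen-Macaulay local ring $(R,\m,\Bbbk)$ of dimension $n$ with $\Bbbk$ infinite, and we write $r(A)=\hgt I_A$. To reach this setting, we localize at a prime, discard the factors that become the unit ideal, and replace $R$ by $R[u]_{\m R[u]}$ if necessary. The last extension is faithfully flat. It preserves defects and does not lower the heights of primes, so it preserves \eqref{star}.
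\end{notation}

\section{Decompositions into ordinary powers}\label{s.main}

\begin{theorem}\label{main}
Let $\Lambda$ be an arrangement in a Cohen-Macaulay ring. The following are equivalent.
\begin{enumerate}
\item Formula \eqref{formula} holds for all exponents $e_Q\ge0$.
\item Formula \eqref{formula} holds whenever $\{Q:e_Q>0\}$ is a chain.
\item $\Lambda$ satisfies \eqref{star}.
\end{enumerate}
\end{theorem}

Both nontrivial implications depend on a scheme attached to a chain, which we study first.

\begin{notation}\label{Z}
Let $Q_1\subseteq\dots\subseteq Q_k$ be complete intersections of positive heights $r_1,\dots,r_k$ in a Cohen-Macaulay local ring $R$. Let $f_j$ be a column vector of minimal generators of $Q_j$, and choose matrices $M_j$ with $f_j=M_jf_{j+1}$ for $j<k$. Put
\[
\PP=\PP_R^{r_1-1}\times_R\dots\times_R\PP_R^{r_k-1},\qquad N=\sum_j(r_j-1).
\]
Let $X_j$ be the column of homogeneous coordinates on the $j$th factor, and set $M_k=f_k$ and $X_{k+1}=1$. We define $Z\subseteq\PP$ by the $2\times2$ minors of the matrices $(X_j\mid M_jX_{j+1})$ for $1\le j\le k$.
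\end{notation}

The $j$th condition is the vanishing of a section of $\mathcal T_j(-1)\otimes\OO_{j+1}(1)$, where $\mathcal T_j$ is the tangent bundle of the $j$th factor and $\OO_{k+1}(1)=\OO$. So $Z$ is the zero scheme of a section of a bundle of rank $N$. Locally on $Z$, there are functions $u_j$ with
\begin{equation}\label{u}
M_jX_{j+1}=u_jX_j,\qquad\text{and hence}\qquad f_j=u_ju_{j+1}\cdots u_kX_j .
\end{equation}
Over the complement of $V(Q_1)$, the scheme $Z$ is the graph of $([f_1],\dots,[f_k])$. The schematic closure of this graph is the blowup of $Q_1\cdots Q_k$.

\begin{lemma}\label{count}
Let $z\in Z$ lie over a prime $\p$, and suppose that \eqref{star} holds at $\p$ for all strict subchains with at least two terms. Then $\dim\OO_{\PP,z}\ge N$. If $\p\supseteq Q_1$, then $\dim\OO_{\PP,z}\ge N+1$, and equality implies that, for some $j$, the prime $\p$ is minimal over $Q_j$ and $z$ maps to the generic point of $\PP^{r_j-1}_{\kappa(\p)}$.
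\end{lemma}

\begin{proof}
We have $\dim\OO_{\PP,z}=N+\hgt\p-\theta$, where $\theta$ is the transcendence degree of $\kappa(z)$ over $\kappa(\p)$. Let $j_1<\dots<j_m$ be the indices $j$ with $u_j(z)=0$. For every other $j$, the point $[X_j]$ is determined by $[X_{j+1}]$. So $\kappa(z)$ is generated by the coordinates of $[X_{j_1}],\dots,[X_{j_m}]$. By \eqref{u}, we have $m=0$ exactly when $\p\not\supseteq Q_1$, and then $\theta=0$.

Suppose that $m\ge1$, so that $\p\supseteq Q_{j_m}$. For $a\ge2$, \eqref{u} shows that $X_{j_a}(z)$ is killed by $M_{j_{a-1}}\cdots M_{j_a-1}$. The kernel of this matrix over $\kappa(\p)$ has dimension $\mu_a=\mu((Q_{j_a}/Q_{j_{a-1}})_\p)$. In particular $\mu_a\ge1$, so the subchain is strict. Setting $\mu_1=r_{j_1}$, we obtain $\theta\le\sum_a(\mu_a-1)$. If $m\ge2$, this is at most $\hgt\p-2$. If $m=1$, then $\theta\le r_{j_1}-1\le\hgt\p-1$, with equality throughout only in the case described.
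\end{proof}

\begin{lemma}\label{functions}
Let $Z'\subseteq Z$ be cut out by $s$ forms, each linear in one of the $X_j$. Suppose that the $N+s$ local equations of $Z'$ in $\PP$ form a regular sequence at each point of $Z'$. Then $R\to H^0(Z',\OO_{Z'})$ is surjective.
\end{lemma}

\begin{proof}
The Koszul complex $K_\bullet$ of these equations resolves $\OO_{Z'}$. It is therefore enough to show that $H^p(\PP,K_p)=0$ for $p\ge1$. The bundle $K_p$ is a direct sum of bundles
\[
\Omega^{i_1}(i_1-a_1)\boxtimes\dots\boxtimes\Omega^{i_k}(i_k-a_k),\qquad a_j=i_{j-1}+c_j,
\]
where $i_0=0$, all $i_j,c_j\ge0$, and $p=\sum_j(i_j+c_j)=i_k+\sum_ja_j$.

By Bott's formula, which holds over $\mathbb Z$, the modules $H^q(\PP^m,\Omega^i(i-a))$ are free. For $a\ge0$, they vanish unless $q=i=a$ or $q=m<a$. By the K\"unneth formula, a summand of $K_p$ with nonzero $H^p$ must then have $i_k=0$ and $i_j=a_j$ for all $j$. This gives $i_1\le\dots\le i_k=0$, and so $p=0$.
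\end{proof}

We also need two standard results. The second combines the connectedness theorems of Hartshorne and Grothendieck; see \cite[Section 3.1]{FOV}.

\begin{theorem}[Burch \cite{B}]\label{burch}
Let $J$ be a proper ideal of a local ring $R$. The closed fiber of the blowup of $J$ has dimension at most $\dim R-1-\min_{s\ge1}\depth R/J^s$.
\end{theorem}

\begin{theorem}\label{connected}
Let $B$ be a Cohen-Macaulay local ring, and let $\mathfrak a$ be a proper ideal generated by $N$ elements. Removing a closed set of dimension at most $\dim B-N-2$ does not disconnect $\Spec B/\mathfrak a$.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{main}]
Clearly (1) implies (2). We prove that (3) implies (1) in three steps, working in the local setting.

\emph{Step 1: We pass to an open subset of a blowup.} For a flag $\sigma$ of sets $A_1\subset\dots\subset A_d=[d]$ with $|A_j|=j$, let $Z_\sigma$ be the scheme of the chain $Q_j=I_{A_j}$. By Lemma~\ref{count}, its $N$ local equations form a regular sequence. Hence $Z_\sigma$ is Cohen-Macaulay, and by the same lemma it has no associated point over $V(Q_1)$. So $Z_\sigma$ is the blowup of $Q_1\cdots Q_d$, and $Q_j\OO_{Z_\sigma}\cong\OO_j(1)$.

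Let $z\in Z_\sigma$ have codimension at most one and lie over $\p$. Put $E=\{i:I_i\subseteq\p\}$. We claim that
\begin{equation}\label{codimone}
I_A\OO_z=I_E\OO_z\ \text{ is invertible for all }\emptyset\ne A\subseteq E.
\end{equation}
Assume that $E\neq\emptyset$. If $\p\not\supseteq Q_1$, then $\OO_z=R_\p$ has dimension one, and the claim follows from Lemma~\ref{generic}. Otherwise, by Lemma~\ref{count}, $\p$ is minimal over some $Q_j$, and $z$ maps to the generic point of $\PP^{r_j-1}_{\kappa(\p)}$. Then $\p$ is also minimal over $I_E$. By Lemma~\ref{generic}, $(Q_j)_\p=(I_E)_\p$, and $(I_A)_\p$ contains a minimal generator of this ideal. That generator corresponds to a linear form in $X_j$ which is nonzero over $\kappa(\p)$, and hence nonzero at $z$. This proves \eqref{codimone}.

Let $U_\sigma\subseteq Z_\sigma$ be the open set on which all $I_A$ with $A\neq\emptyset$ are invertible. By \eqref{codimone}, its complement has codimension at least two. Each $U_\sigma$ is an open subscheme of the blowup of $\prod_{A\ne\emptyset}I_A$, and we let $W$ be their union. Then $W$ is Cohen-Macaulay, and $W^\circ=\Spec R\smallsetminus V(J)$ is a dense open subset of every $U_\sigma$.

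Let $f\in\bigcap_AI_A^{|A|}$. By \eqref{codimone}, we have $f\in J\OO_z$ at each point $z\in W$ of codimension one. The invertible ideal $J\OO_W$ has no embedded components, so $f\in H^0(W,J\OO_W)$. It remains to prove that $H^0(W,J\OO_W)=J$.

\emph{Step 2: We choose general sections.} Consider sequences $\ell=(\ell_1,\dots,\ell_s)$, given together with nonempty sets $B_1\supseteq\dots\supseteq B_s$ such that $\ell_a\in I_{B_a}$. Put $B_0=[d]$. We regard $\ell_a$ as a section of the line bundle $I_{B_a}\OO_W$, and we let $W_\ell\subseteq W$ be the zero scheme of these sections. If the flag $\sigma$ contains every $B_a$, we define $Z_{\sigma,\ell}\subseteq Z_\sigma$ in the same way. Call $\ell$ \emph{general} if the following hold.
\begin{enumerate}
\item[(a)] The sequence is regular along $W_\ell$, and $W_\ell\smallsetminus W^\circ$ has codimension at least one in $W_\ell$.
\item[(b)] For each such $\sigma$, the sequence is regular along $Z_{\sigma,\ell}$, and $Z_{\sigma,\ell}\smallsetminus U_\sigma$ has codimension at least two in $Z_{\sigma,\ell}$.
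\end{enumerate}

The empty sequence is general. If $\ell$ is general and $\emptyset\ne A\subseteq B_s$, then $(\ell,\ell')$ is general for some $\ell'\in I_A$, with $B_{s+1}=A$. Indeed, we only need $\ell'$ to be nonzero at the finitely many generic points of the closed sets in (a) and (b), where $\sigma$ now also contains $A$. Since $I_A$ generates its line bundle, each point excludes a proper submodule of $I_A$. Finitely many proper submodules cannot cover $I_A$, because $\Bbbk$ is infinite.

\emph{Step 3: We induct on the number of factors.} Put $J_A=\prod_{i\in A}I_i$, with $J_\emptyset=R$. We show that, for general $\ell$ and $A\subseteq B_s$, the map
\[
J_A\longrightarrow H^0\big(W_\ell,\;J_A\OO_W\otimes\OO_{W_\ell}\big)
\]
is surjective. The case $s=0$, $A=[d]$ is what we want.

Let $A=\emptyset$, and choose a flag $\sigma$ containing every $B_a$. A function on $W_\ell$ restricts to $W_\ell\cap U_\sigma=Z_{\sigma,\ell}\cap U_\sigma$. By (b), this restriction extends to the Cohen-Macaulay scheme $Z_{\sigma,\ell}$. By Lemma~\ref{functions}, it comes from an element of $R$. This element agrees with the given function on $W_\ell\cap W^\circ$, and hence on $W_\ell$ by (a).

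For $A\ne\emptyset$, we use induction on $|A|$ and descending induction on $s$. The latter can start because $W_\ell$ is empty for $s>\dim W$. Take $\ell'\in I_A$ as in Step 2, and let $f$ be a section over $W_\ell$. After subtracting an element of $J_A$, we may assume that $f$ vanishes on $W_{(\ell,\ell')}$. Then $f=\ell'g$, where $g$ is a section of $J_A(I_A\OO_W)^{-1}\otimes\OO_{W_\ell}$.

Write $\ell'=\sum_{i\in A}\ell'_i$ with $\ell_i'\in I_i$. For $i\in A$, the inclusion of invertible fractional ideals
\[
J_A(I_A\OO_W)^{-1}\subseteq J_A(I_i\OO_W)^{-1}=J_{A\smallsetminus i}\,\OO_W
\]
carries $g$ to a section $g_i$ of $J_{A\smallsetminus i}\OO_W\otimes\OO_{W_\ell}$, and $f=\sum_i\ell'_ig_i$. By induction, $g_i$ comes from $J_{A\smallsetminus i}$. Thus $f$ comes from $J_A$, and (1) is proved.

\smallskip
Finally, we show that (2) implies (3). Suppose that (2) holds and \eqref{star} fails. Choose a prime $\p$ of least height $n$ at which it fails, and then a shortest offending chain $Q_1\subsetneq\dots\subsetneq Q_k$. Each $\mu_j=\mu((Q_j/Q_{j-1})_\p)$ is positive. Otherwise we could shorten the chain if $k\ge3$, and \eqref{star} would hold if $k=2$. For this chain, (2) says that
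\begin{equation}\label{chain}
\prod_jQ_j^{e_j}=\bigcap_jQ_j^{e_1+\dots+e_j}.
\end{equation}
If $\p$ were minimal over $Q_k$, then Lemma~\ref{generic} would give $\delta_\p(Q_j,Q_k)=0$ for all $j$. All the defects in \eqref{defects} would vanish, a contradiction. So $\p$ is not minimal over $Q_k$, and $n\ge2$.

Localize to $R=S_\p$, and put $J=Q_1\cdots Q_k$. By \eqref{chain}, the maximal ideal is associated to no power of $J$. By Theorem~\ref{burch}, the closed fiber of the blowup $Y\subseteq Z$ of $J$ has dimension at most $n-2$. On the other hand, the closed fiber of $Z$ contains all points with $M_jX_{j+1}=0$ for every $j$. These form a product of projective spaces of dimension $\sum_j(\mu_j-1)\ge n-1$.

Being the closure of an open set, $Y$ is a union of irreducible components of $Z$. We have just seen that the union $Y'$ of the other components is nonempty. A generic point $z$ of $Y'$ lies over $V(Q_1)$ and has $\dim\OO_{\PP,z}\le N$. By Lemma~\ref{count} and the choice of $\p$, it lies in the closed fiber. Hence $\dim(Y\cap Y')\le n-2$.

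Forgetting $X_1,\dots,X_k$ one at a time factors $Z\to\Spec R$ into proper surjections whose fibers are points or projective spaces. So $Z$ is connected, and there is a closed point $z\in Y\cap Y'$. The ring $\OO_{\PP,z}$ is Cohen-Macaulay of dimension $n+N$, and removing $Y\cap Y'$ disconnects $\Spec\OO_{Z,z}$. This contradicts Theorem~\ref{connected}.
\end{proof}

The colon theorem \cite[Theorem 3.8]{FMS} extends along with the formula, and the idea of its proof is unchanged.

\begin{corollary}\label{colon}
Let $\Lambda$ be an arrangement of primes satisfying \eqref{star}. Given integers $a_Q\ge0$, define integers $e_Q$ by M\"obius inversion from $a_Q=\sum_{Q'\subseteq Q}e_{Q'}$. Then
\[
\bigcap_{Q\in\Lambda}Q^{a_Q}=\Big(\prod_{e_Q>0}Q^{e_Q}:\prod_{e_Q<0}Q^{-e_Q}\Big).
\]
\end{corollary}

\begin{proof}
Each $S_Q$ is regular and each power of $Q$ is primary, so $Q^a=\{f:\ord_Qf\ge a\}$ for the order valuation of $S_Q$. By Lemma~\ref{generic}, $\ord_QQ'=1$ if $Q'\subseteq Q$. Otherwise $\ord_QQ'=0$. Call the two products $J$ and $K$. Then $\ord_QJ-\ord_QK=a_Q$, and Theorem~\ref{main} says that $J=\bigcap_Q Q^{\ord_QJ}$. So $fK\subseteq J$ exactly when $\ord_Qf\ge a_Q$ for all $Q$.
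\end{proof}

\begin{example}
Let $M$ be an $r\times s$ matrix of variables with $r<s$, and let $y$ be a column of $s$ further variables. Let $Q'\subset Q$ be the primes generated by the entries of $My$ and of $y$. For $1\le j\le r$, the defect is at least $j$ on a locus of codimension $j(s-r+j)\ge j$ in $V(Q)$. So \eqref{formula} holds, although the defect at the origin is $r$.
\end{example}

\begin{example}
In $\mathbb C[x,y,z,t]$, let $Q=(x,y,z)$ and $Q'=(tx-g,\,ty-h)$, where $g$ and $h$ are general quadrics in $x,y,z$. These are the primes of a point and of a smooth quartic curve through it. At the origin the defect is $2$, while $\dim S/Q=1$, so \eqref{star} fails. Indeed, the cubic $xh-yg$ lies in $Q'\cap Q^3$, whereas $Q'Q^2$ is generated in degree four.
\end{example}

\begin{example}
Chains with two terms are not enough. In $\mathbb C[x,y,z,s,t]$, put $h_1=sx+ty$ and $h_2=sy+tz$, and consider
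\[
\big((s+x)h_1,\ (t+z)h_2\big)\subset(h_1,h_2)\subset(x,y,z).
\]
The maps that define the defects have matrices $\operatorname{diag}(s+x,t+z)$, $\left(\begin{smallmatrix}s&t&0\\0&s&t\end{smallmatrix}\right)$, and their product. Using that $h_1,h_2,s+x,t+z$ is a regular sequence, we see that each pair satisfies \eqref{defects} at every prime. For the whole chain at the origin, the two sides of \eqref{defects} are $4$ and $3$.
\end{example}

\section{Associated primes}\label{s.ass}

Until Corollary~\ref{irredundant}, we work in the local setting and assume that
\begin{equation}\label{tame}
\delta_\m(I_A,I_B)\le1\quad\text{for all }\emptyset\ne A\subseteq B\subseteq[d].
\end{equation}
We do not assume \eqref{star}. For $b\in\mathbb N^d$, write $b(A)=\sum_{i\in A}b_i$ and $|b|=b([d])$. Let $\epsilon_i$ be the $i$th unit vector, and put
\[
\B=\{b\in\mathbb N^d: b(A)<r(A)\text{ for all }A\ne\emptyset\}.
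\]
Every $b\in\B$ has $|b|\le n-1$. We call $b\in\B$ \emph{full} if $|b|=n-1$.

\begin{theorem}\label{ass}
Under hypothesis \eqref{tame}, the Betti numbers of $J$ are given by
\[
\sum_i\beta_i(J)z^i=\sum_{b\in\B}(1+z)^{|b|}.
\]
In particular, $\m\in\Ass(R/J)$ if and only if $\B$ contains a full vector.
\end{theorem}

For ideals of linear forms, this is due to Conca and Tsakiris \cite{CT}, and we use their filtration. They discard redundant generators by an argument with Castelnuovo-Mumford regularity, which we replace by a determinant. We need Rado's version of Hall's Marriage Theorem.

\begin{theorem}[Rado \cite{R}]\label{rado}
Let $V_1,\dots,V_d$ be subspaces of a vector space, and let $c\in\mathbb N^d$. There is a linearly independent family consisting of $c_i$ vectors from each $V_i$ if and only if $c(A)\le\dim\sum_{i\in A}V_i$ for all $A$.
\end{theorem}

Given elements $f_{ij}\in I_i$ for $0\le j<r(\{i\})$, we write
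\[
\q_b=(f_{ij}:j<b_i),\qquad f^b=\prod_if_{i,b_i}.
\]

\begin{lemma}\label{choice}
We can choose the $f_{ij}$, with residue classes in any given nonempty Zariski open subset of $\prod_i(I_i/\m I_i)^{r(\{i\})}$, so that the following hold.
\begin{enumerate}
\item If $c$ is minimal in $\mathbb N^d\smallsetminus\B$, then $\q_c=I_{\supp c}$.
\item If $b\in\B$ and $i\in[d]$, then the listed generators of $\q_{b+\epsilon_i}$ form a regular sequence.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $c$ be as in (1), and put $T=\supp c$. By minimality, $c(T)=r(T)$, and $c(A)<r(A)$ for $\emptyset\ne A\subsetneq T$. By \eqref{tame}, the image of $I_A$ in $I_T/\m I_T$ has dimension at least $r(A)-1$. So Theorem~\ref{rado} and Nakayama's Lemma show that (1) is a nonempty open condition on the residue classes.

Take a nonzero polynomial whose nonvanishing implies all the open conditions. We choose the $f_{ij}$ one at a time, keeping this polynomial nonzero after each substitution. We also require $f_{ij}$ to avoid each prime that does not contain $I_i$ and is minimal over some $I_A+\mathfrak a$, where $A\subseteq[d]$ and $\mathfrak a$ is generated by a subset of the earlier choices. Each of these finitely many primes excludes a proper subspace of $I_i/\m I_i$.

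Now let $c=b+\epsilon_i$, let $\p\supseteq\q_c$ be prime, and put $A=\{l:I_l\subseteq\p\}$. Start from $(I_A)_\p$ and adjoin the $f_{lj}$ with $l\notin A$ and $j<c_l$, in the order in which they were chosen. Each one raises the height. Since $c(A)\le r(A)$, we get $\hgt\p\ge r(A)+c([d]\smallsetminus A)\ge|c|$. This proves (2), as $R$ is Cohen-Macaulay.
\end{proof}

Fix such a choice. For an order ideal $P\subseteq\B$, put $J(P)=(f^b:b\in P)$.

\begin{lemma}\label{filtration}
We have $J=J(\B)$. If $b$ is maximal in $P$ and $P'=P\smallsetminus\{b\}$, then $J(P)\cap\q_b=J(P')$ and $J(P)/J(P')\cong R/\q_b$.
\end{lemma}

\begin{proof}
By Lemma~\ref{choice}(1), the $f_{ij}$ generate $I_i$, so the products $f^b$ generate $J$. Suppose that $b\notin\B$. Take $c\le b$ minimal outside $\B$, and put $T=\supp c$. For $i\in T$ we have $f_{i,b_i}\in\q_c$, so
\[
f_{i,b_i}=\sum_{l\in T}g_{il}\quad\text{with }g_{il}\in(f_{lj}:j<b_l).
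\]
The $T\times T$ matrix $\operatorname{diag}(f_{i,b_i})-(g_{il})$ has zero row sums, so its determinant is zero. Expanding it and multiplying by $\prod_{i\notin T}f_{i,b_i}$ gives $f^b\in(f^{b'}:b'<b)$. Thus $J=J(\B)$ by induction.

Now let $b$ be maximal in $P$. Each $b'\in P'$ has some $b'_i<b_i$, so $J(P')\subseteq\q_b$. Also $\q_bf^b\subseteq J(P')$, since for $j<b_i$ the product $f_{ij}f^b$ is a multiple of some $f^{b'}$ with $b'<b$. Finally, $f^b$ is a nonzerodivisor modulo $\q_b$ by Lemma~\ref{choice}(2). Both remaining claims follow.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{ass}]
For each $i$, take the Koszul complex on the $f_{ij}$, delete its term of degree zero, and shift it down by one. The tensor product of these complexes has a basis indexed by tuples $(C_1,\dots,C_d)$ of nonempty sets. The tuples with $(\max C_1,\dots,\max C_d)\in P$ span a subcomplex $K(P)$, which is augmented to $J(P)$.

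In the notation of Lemma~\ref{filtration}, the quotient $K(P)/K(P')$ is the Koszul complex on the generators of $\q_b$, and it resolves $J(P)/J(P')$. By induction, $K(\B)$ resolves $J$. Its differentials have entries in $\m$, which gives the Betti numbers. The last assertion follows from the Auslander-Buchsbaum formula.
\end{proof}

The filtration also describes the $\m$-primary component, as we will need in Section~\ref{s.weighted}. Write $I^{\sat}=(I:\m^\infty)$.

\begin{proposition}\label{component}
We have $J=J^{\sat}\cap\bigcap_{b\text{ full}}(J+\q_b)$.
\end{proposition}

\begin{proof}
Put $L=\bigcap_{b\text{ full}}(J+\q_b)$. We show that $J(P)^{\sat}\cap L\subseteq J(P)$ by induction on $|P|$. For $P=\emptyset$, this holds because $\depth R>0$.

Let $f\in J(P)^{\sat}\cap L$, and take $b$ and $P'$ as in Lemma~\ref{filtration}. If $b$ is not full, then $R/(\q_b,f^b)$ is Cohen-Macaulay of positive dimension, so $(\q_b,f^b)$ is a saturated ideal containing $J(P)$. If $b$ is full, then it is maximal in $\B$, so $(\q_b,f^b)=J+\q_b$. Either way, $f=gf^b+f'$ with $g\in R$ and $f'\in\q_b$. Then $f'\in L$ and $f'\in\q_b\cap J(P)^{\sat}\subseteq J(P')^{\sat}$. By induction, $f'\in J(P')$.
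\end{proof}

We can now remove the redundant terms from \eqref{formula}.

\begin{corollary}\label{irredundant}
Let $\Lambda$ be an arrangement of primes of $S$ satisfying \eqref{star}, and let $I_1,\dots,I_d\in\Lambda$. For $Q\in\Lambda$, put $E_Q=\{i:I_i\subseteq Q\}$. Then
\[
I_1\cdots I_d=\bigcap_QQ^{|E_Q|}
\]
is an irredundant primary decomposition, where $Q$ runs over the members with $E_Q\neq\emptyset$ such that
\[
\sum_{a=1}^s(\hgt I_{A_a}-1)\ge\hgt Q-1
\]
for every partition of $E_Q$ into nonempty sets $A_1,\dots,A_s$.
\end{corollary}

\begin{proof}
Theorem~\ref{main} gives a primary decomposition, so we need only decide which $Q$ are associated. Localize at $Q$. By Lemma~\ref{generic}, all defects vanish there, and $r$ is the rank function of the subspaces $I_i\otimes\kappa(Q)$ of $Q\otimes\kappa(Q)$. For such a function, the Dilworth truncation formula says that $\max_{b\in\B}|b|$ is the minimum of $\sum_a(r(A_a)-1)$ over all partitions \cite[Proposition 1.2]{CT}. Now apply Theorem~\ref{ass}.
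\end{proof}

\begin{remark}
Question 3.10 of \cite{FMS} asks for an easily checked test for the associated primes when the $e_Q$ may be negative, as in Corollary~\ref{colon}. That problem is NP-hard already for monomial primes. Let $G$ be a graph on $[n]$ with $n\ge3$, and let $F$ run over its vertices and edges. The primes $\p_F=(x_i:i\notin F)$, together with $\m=(x_1,\dots,x_n)$, are closed under sums. For $s\ge2$, the prime $\m$ is associated to $\m^{s+1}\cap\bigcap_F\p_F^{s-1}$ exactly when $\bigcap_F\p_F^{s-1}$ contains a monomial $x^u$ of degree $s$. This means that $u(F)\le1$ for all $F$, so that $u$ is the indicator vector of an independent set of size $s$.
\end{remark}

\section{Decompositions into weighted powers}\label{s.weighted}

In this section, $S$ is regular. We call a local complete intersection $Q$ a \emph{hypersurface ideal} if each local ring of $S/Q$ has embedding dimension at most one more than its dimension. Equivalently, the image of $Q$ in $\p\otimes\kappa(\p)$ spans a subspace of dimension at least $\hgt Q_\p-1$, for each prime $\p\supseteq Q$. Arrangements of hypersurface ideals therefore satisfy \eqref{tame} at every prime.

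For instance, the sums of finitely many linear primes and one nonconstant form make up such an arrangement. So do the proper sums of the ideals of finitely many regular curves, however tangent the curves are.

\begin{definition}
Give positive integer weights to a regular system of parameters of $S_\p$, and let $F_a$ be the ideal generated by the monomials of weight at least $a$. The order function $v$ of this filtration is a \emph{monomial valuation}. For $a\ge1$, the ideal $\{f\in S:v(f)\ge a\}$ is a \emph{weighted power} of $\p$.
\end{definition}

Weighted powers are $\p$-primary and integrally closed. When all weights equal $1$, they are the symbolic powers. The associated graded ring $\gr_v$ is the polynomial ring on the initial forms of the parameters. Any $\hgt\p$ elements whose initial forms generate $\gr_v$ are again a regular system of parameters, and with their values as weights they define the same $v$.

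Let $I_1,\dots,I_d$ be members of an arrangement. By a \emph{full pair} $(\p,b)$ we mean a prime $\p\supseteq I_1\cdots I_d$ together with a full vector $b$ for the family of those $(I_i)_\p$ with $I_i\subseteq\p$.

\begin{theorem}\label{weighted}
Let $S$ be a regular ring with infinite residue fields, and let $I_1,\dots,I_d$ belong to an arrangement of hypersurface ideals. For a full pair $(\p,b)$, choose $b_i$ general elements $y_{ij}$ of each $(I_i)_\p$ with $I_i\subseteq\p$, and put
\[
w_i=\length S_\p/\big((y)+I_iS_\p\big),
\]
where $(y)$ is generated by all the chosen elements. The $w_i$ are finite, and the $y_{ij}$ extend by one element $t$ to a regular system of parameters. Let $v_{\p,b}$ be the monomial valuation with $v_{\p,b}(t)=1$ and $v_{\p,b}(y_{ij})=w_i$. Then, for all $e_1,\dots,e_d\ge1$,
\[
I_1^{e_1}\cdots I_d^{e_d}=\bigcap_{(\p,b)\text{ full}}\Big\{f\in S: v_{\p,b}(f)\ge\sum_{I_i\subseteq\p}e_iw_i\Big\}.
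\]
The primes that occur are exactly the associated primes of the product.
\end{theorem}

The main point is that the whole of $I_i$ has value at least $w_i$. We prove this in the local setting $R=S_\p$.

\begin{lemma}\label{valuation}
Let $b$ be full. There are a monomial valuation $v$, an element $t$, and a nonempty Zariski open set $\mathcal U_b\subseteq\prod_i(I_i/\m I_i)^{b_i}$ with the following property. If the residue classes of $y=(y_{ij})$ lie in $\mathcal U_b$, then $t,y$ is a regular system of parameters, $v(I_i)=w_i$ for all $i$, and $v$ is monomial in $t,y$ with $v(t)=1$ and $v(y_{ij})=w_i$.
\end{lemma}

\begin{proof}
By Theorem~\ref{rado}, there are tuples $y$ that are linearly independent in $\m/\m^2$. Each gives a vector $w$ with entries in $\{1,2,\dots,\infty\}$. Choose $y$ so that the weakly increasing rearrangement of $w$ is lexicographically least, and complete it by $t$ to a regular system of parameters. For $s\ge1$, let $v_s$ be the monomial valuation with $v_s(t)=1$ and $v_s(y_{ij})=\min(w_i,s)$. We claim that
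\begin{equation}\label{vs}
v_s(I_i)\ge\min(w_i,s)\quad\text{for all }i.
\end{equation}
This is clear for $s=1$. Assume it for $s$, put $T=\{i:w_i>s\}$, and write $\gr_{v_s}=\Bbbk[\tau,Y]$. Since $v_{s+1}\ge v_s$, we need only consider $g\in I_i$ with $i\in T$. The class of $g$ in degree $s$ is a linear form in the $Y_{lj}$ with $l\in T$, plus a polynomial $G$ in the other variables. If $G=0$, then $v_{s+1}(g)\ge s+1$, as required.

Suppose that $G\ne0$. For $l\notin T$, choose $g_l\in I_l$ of order $w_l$ in the discrete valuation ring $R/(y)$. Its class $G_l$ in degree $w_l$ involves the monomial $\tau^{w_l}$. Let $\lambda=(\lambda_{lj})$ be a general point over $\Bbbk$ subject to $\lambda_{lj}=0$ for $l\in T$. Then $G(1,\lambda)\ne0$ and $G_l(1,\lambda)\ne0$.

For $l\notin T$, put $y'_{lj}=y_{lj}-c_{lj}g_l$, where $c_{lj}\in R$ lifts $\lambda_{lj}/G_l(1,\lambda)$. For $l\in T$, put $y'_{lj}=y_{lj}$. The classes $Y'_{lj}$ in degree $\min(w_l,s)$ vanish at $(1,\lambda)$. Together with $\tau$ they generate $\gr_{v_s}$, because this is an open condition on $\lambda$ that holds at $\lambda=0$. In the variables $\tau,Y'$, a form of degree $a$ involves $\tau^a$ exactly when it is nonzero at $(1,\lambda)$. Therefore, in $R/(y')$, each $g_l$ has order $w_l$ and $g$ has order $s$. The vector $w'$ of $y'$ has $w'_l\le w_l$ for $l\notin T$ and $w'_i\le s$, contrary to the choice of $y$. This proves \eqref{vs}.

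Next let $T=\{i:w_i=\infty\}$. Letting $s$ grow in \eqref{vs} and applying Krull's Intersection Theorem, we find that $I_T\subseteq(y_{lj}:l\in T)$. Thus $r(T)\le b(T)$, and so $T$ is empty.

Put $v=v_s$ for large $s$. Then $v(I_i)=w_i$, and each $I_i$ has an element whose class $G_i$ in degree $w_i$ lies outside $(Y)$. Let $\mathcal U_b$ consist of the tuples whose classes $Y'_{ij}$ in degree $w_i$ generate $\gr_v$ together with $\tau$, and satisfy $G_i\notin(Y')$ for all $i$. These are open conditions on the residue classes. They hold for $y$, and they imply the stated properties.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{weighted}]
Let $J$ be the product. Lemma~\ref{valuation} shows that the valuations are well defined and that $J$ lies in the intersection.

Localize at a prime $\p\supseteq J$, and list each factor $I_i\subseteq\p$ a total of $e_i$ times. Adding the coordinates that belong to copies of the same factor maps the full vectors $b'$ of this longer list onto the full vectors $b$ of the original one. So Theorem~\ref{ass} gives the associated primes.

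Apply Lemma~\ref{choice} to the longer list, requiring that the generators of $\q_{b'}$ have residue classes in $\mathcal U_b$ for each full $b'$. Put $a_b=\sum_ie_iw_i$. In $S_\p$, we have
\[
J_\p+\q_{b'}=\q_{b'}+(t^{a_b})\supseteq\{f:v_{\p,b}(f)\ge a_b\}.
\]
By Proposition~\ref{component}, an element of $J_\p^{\sat}$ that satisfies the inequalities at $\p$ therefore lies in $J_\p$.

Now suppose that $f$ lies in the intersection but not in $J$, and take $\p$ minimal over $(J:f)$. Then $f\in J_\p^{\sat}\smallsetminus J_\p$, a contradiction.
\end{proof}

\begin{example}
In $\mathbb C[x,y,z]$, take the smooth curves $I_1=(x,y)$, $I_2=(x,y-z^2)$, and $I_3=(x,y-z)$. The chain $(x,y,z^2)\subset\m=(x,y,z)$ violates \eqref{star}. At $\m$, the full vectors $(1,0,1)$ and $(0,1,1)$ give the order valuation. The full vector $(1,1,0)$ gives $w=(2,2,1)$ and the monomial valuation with $v(x)=v(y)=2$ and $v(z)=1$. Locally at the origin, we obtain
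\[
I_1I_2I_3=I_1\cap I_2\cap I_3\cap\m^3\cap\{f:v(f)\ge5\}.
\]
The last term excludes $xz^2$, which lies in every $I_A^{|A|}$.
\end{example}

By Theorem~\ref{weighted}, all products in an arrangement of hypersurface ideals are integrally closed. This consequence needs no assumption on residue fields, since it descends along the extension in Notation~\ref{local}. For the powers of one ideal, it follows from work of Goto \cite{G}. For homogeneous ideals of dimension zero, compare the results of Conca, De Negri, and Rossi \cite{CDR}. We end with a converse. By a \emph{regular curve} in a local ring $R$, we mean a prime $C$ such that $R/C$ is a discrete valuation ring.

\begin{proposition}\label{converse}
Let $\Lambda$ be an arrangement in a regular local ring $(R,\m)$ of dimension at least two. Every product of members of $\Lambda$ and regular curves is integrally closed if and only if every member of $\Lambda$ is a hypersurface ideal.
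\end{proposition}

\begin{proof}
Any proper ideal containing a regular curve is a hypersurface ideal. So we may adjoin finitely many regular curves, along with the resulting sums, to an arrangement of hypersurface ideals. This proves one direction.

Suppose that $Q\in\Lambda$ is not a hypersurface ideal. Then $Q$ is minimally generated by part $y$ of a regular system of parameters and by $g_1,\dots,g_c\in\m^2$, where $c\ge2$. A regular local ring of dimension at least two has infinitely many height one primes with regular quotient. Cutting down repeatedly, we find a regular curve $C\supseteq(y)$ that does not contain $Q$.

Write $\m=C+(t)$ and $Q+C=C+(t^a)$, so that $a\ge2$. Since $C\cap\m^2=C\m$, we may change generators so that $g_1-t^a\in C\m$ and $g_2\in C\m$. The module $Q/Q(Q+C)$ is free over $R/(Q+C)$, and $g_2$ is part of a basis. Hence $f=t^{a-1}g_2\notin QC$.

Let $v$ be any valuation that is nonnegative on $R$. If $v(C)\le(a-1)v(t)$, then $v(f)\ge v(C)+v(Q)$. Otherwise $v(\m)=v(t)$ and $v(C\m)>av(t)$, so $v(Q)\le v(g_1)=av(t)$. In this case also, $v(f)\ge av(t)+v(C)\ge v(QC)$. Thus $f$ is integral over $QC$.
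\end{proof}

\end{document}
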